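\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Gal}{\operatorname{Gal}}
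\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\wt}[1]{{}^{\lambda}_{#1}}
\newcommand{\matr}[1]{\left[\begin{matrix}#1\end{matrix}\right]}

\begin{document}

\title{Nearest points and wave-front sets for $p$-adic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai's algorithm for the wave-front set of an element $\gamma$ of a $p$-adic reductive Lie algebra rests on a theorem that describes the Moy-Prasad cosets meeting the orbit of $\gamma$ by paths in a directed graph. We give a short proof by projecting the Bruhat-Tits building onto the convex set where $\gamma$ attains its depth. The proof uses neither $\slt$-triples nor induction. It produces a canonical graph, with edges given by linear algebra over the residue field, in which a single edge always suffices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

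Let $G$ be a connected reductive group over a non-archimedean local field $F$. We write $\fg$ for its Lie algebra, $k$ for the residue field and $p$ for the characteristic of $k$. We assume that $G$ splits over a tame extension and that $p>2h-2$, where $h$ is the Coxeter number; see Appendix \ref{app:p}. The orbital integral of $\gamma\in\fg(F)$ has a Shalika germ expansion
\begin{equation}\label{eq:germ}
I_\gamma(f)=\sum_{\cO}c_{\cO}(\gamma)I_{\cO}(f)
\end{equation}
in terms of nilpotent orbital integrals, valid when $f$ is invariant under a large enough lattice \cite{De02a}. The maximal orbits $\cO$ with $c_\cO(\gamma)\neq0$ make up the {\bf wave-front set} $\WF(\gamma)$.

Cheng-Chiang Tsai \cite{Tsa23} found an algorithm for $\WF(\gamma)$, and hence for the wave-front sets of regular supercuspidal representations. It keeps track of the set $c_{G,s}(\gamma)$ of Moy-Prasad cosets of depth $s$ that meet the orbit of $\gamma$. Let $r$ be the depth of $\gamma$. By results of Stephen DeBacker, $\WF(\gamma)$ can be read off from $c_{G,s}(\gamma)$ for any $s<r$. By a lemma of Ju-Lee Kim and Fiona Murnaghan, $c_{G,r}(\gamma)$ comes from a twisted Levi subgroup. The main theorem \cite[Thm. 4.7]{Tsa23} bridges the gap between $r$ and $s$: there is a directed acyclic graph on the set of cosets, independent of $\gamma$, in which a coset has a path to $c_{G,r}(\gamma)$ exactly when it meets the orbit of $\gamma$.

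Tsai's proof, the only one we know of, follows Jean-Loup Waldspurger \cite[\S7]{Wa06}. It travels from depth $s$ to depth $r$ one facet at a time, using two kinds of moves. To find the direction of a move, one passes to a point with denominators prime to $p$ and realizes the Moy-Prasad quotient inside a graded reductive Lie algebra \cite{RY14}. One then completes the coset to a graded $\slt$-triple, integrates the triple to $SL_2$ and lifts the resulting cocharacter to $F$.

We go to the destination directly. Given a point $x$ of the building, let $y$ be the point \emph{nearest to $x$} among those with $\gamma\in\fg(F)_{y\ge r}$. We show that
\begin{equation}\label{eq:key}
\gamma+\fg(F)_{y>r}\subset\Ad(G(F))\bigl(\gamma+\fg(F)_{x>r}\bigr),
\end{equation}
and the theorem follows at once. The reason for (\ref{eq:key}) is that a failure of its linearized version would give an element of the group that fixes $x$ and moves $y$ to a second nearest point. None of the steps in the previous paragraph is needed. We also get more: all paths can be taken of length at most one, so the search for paths, called the combinatorial problem in \cite{Tsa23}, becomes a search among neighbors. We do not address the other difficulty raised there, that of describing the orbits over $k$ that meet a given affine subspace; for this see \cite[\S5]{Tsa23} and \cite{CO23}.

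Our two lemmas have precedents. The use of uniqueness in Lemma \ref{lem:nearest} is modeled on George Kempf's proof that the stabilizer of an unstable vector lies in its optimal parabolic subgroup \cite{Kem78}. Geodesics and extremal points in the building are familiar tools for Moy-Prasad filtrations, as in \cite{BM00,KM03,Fin21}. Lemma \ref{lem:hensel} is a standard successive approximation, of the kind used for Slodowy slices in \cite[\S5.2]{De02b}. What we believe to be new is Lemma \ref{lem:nearest} and its consequence (\ref{eq:key}).

The paper is arranged as follows. After recalling Moy-Prasad filtrations in \S\ref{sec:MP}, we prove the two lemmas in \S\ref{sec:nearest} and the main theorem, Theorem \ref{thm:graph}, in \S\ref{sec:graph}. The last two sections are complements. In \S\ref{sec:edges} we express the edges by a finite computation over $k$ and recover the theorem for Tsai's original edges. In \S\ref{sec:WF} we return to wave-front sets.

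\section{Moy-Prasad cosets}\label{sec:MP}

We follow the notation of \cite{Tsa23}. For a point $x$ of the extended building $\cB(G,F)$ and $s\in\R$, we have the Moy-Prasad lattices $\fg(F)_{x\ge s}\supset\fg(F)_{x>s}$, their quotient $\fg(F)_{x=s}$, and the compact group $G(F)_{x>0}$, which acts trivially on that quotient \cite{MP94}. We regard elements of $\fg(F)_{x=s}$ as subsets of $\fg(F)$. Put
\[
v_x(X):=\sup\{s\;|\;X\in\fg(F)_{x\ge s}\},\qquad\dep(X):=\sup_x v_x(X).
\]
Then $v_x([X,Y])\ge v_x(X)+v_x(Y)$ and $v_{gx}(\Ad(g)X)=v_x(X)$. As in \cite{De02b}, $X$ is {\bf nilpotent} if some cocharacter over $F$ contracts it to $0$. Otherwise $\dep(X)$ is finite and the supremum is attained \cite[\S3.3]{AD02}. A coset is {\bf nilpotent} if it contains a nilpotent element.

Any two points $x,y$ lie in the apartment of some maximal split torus $S$. The vector $\lambda=y-x\in X_*(S)\otimes\R$ defines a grading $\fg=\bigoplus_{a\in\R}\wt{a}\fg$, where $\wt{a}\fg$ is the sum of the weight spaces of $S$ whose weight $\alpha$ has $\alpha(\lambda)=a$. We write $\wt{<0}\fg=\bigoplus_{a<0}\wt{a}\fg$ and so on, and use the same notation for lattices and their quotients. If $X=\sum X_a$ is the corresponding decomposition, the definition of the filtration gives
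\begin{equation}\label{eq:v}
v_{x+\theta\lambda}(X)=\min_a\bigl(v_x(X_a)+\theta a\bigr),\qquad\theta\in\R.
\end{equation}
Thus $z\mapsto v_z(X)$ is continuous, and concave along geodesics. The following lemma is well known \cite{MP94,AD02}.

\begin{lemma}\label{lem:nil}
Let $\gamma\in\fg(F)_{x\ge s}$. The coset $\gamma+\fg(F)_{x>s}$ is nilpotent iff $\dep(\gamma)>s$.
\end{lemma}

\begin{proof}
Suppose $v_y(\gamma)>s$. By (\ref{eq:v}) we have $v_x(\gamma_a)>s$ for $a\le0$, so the coset contains the nilpotent element $\sum_{a>0}\gamma_a$. Conversely, let $X$ be a nilpotent element of the coset. It has conjugates arbitrarily close to $0$, so $v_y(X)>s$ for some $y$. Take $z=x+\theta(y-x)$ with $\theta>0$ small. Then $v_z(X)>s$ by concavity and $v_z(\gamma-X)>s$ by continuity, so $v_z(\gamma)>s$.
\end{proof}

Fix an inner product on the absolute cocharacter space that is invariant under the Weyl group and the Galois group. Over extensions of $F$ we use the valuation extending that of $F$. The buildings are then complete CAT(0) spaces, so a non-empty closed convex subset has a unique point nearest to any given point \cite[II.2.4]{BH99}. We need four more standard facts, for which see Appendix \ref{app:p}.

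\begin{enumerate}[label=(F\arabic*)]
\item\label{F:MP} (Moy-Prasad isomorphism.) For $a>0$ and $W\in\fg(F)_{y\ge a}$, there is $g\in G(F)_{y>0}$ such that $\Ad(g)X\in X+[W,X]+\fg(F)_{y>t+a}$ for all $t$ and all $X\in\fg(F)_{y\ge t}$.
\item\label{F:tame} (Tame descent.) For $E/F$ finite, Galois and tame, $\Gal(E/F)$ acts on $\cB(G,E)$ by isometries with fixed set $\cB(G,F)$, and each apartment over $F$ lies in one over $E$. The functions $v_x$ on $\fg(E)$ are Galois equivariant and extend those on $\fg(F)$.
\item\label{F:form} (Duality.) The Killing form induces perfect pairings $\fg^{der}(F)_{y=a}\times\fg^{der}(F)_{y=-a}\to k$, where $\fg^{der}$ is the Lie algebra of the derived group.
\item\label{F:exp} (Exponential.) Suppose $G$ splits over $E$. Let $\lambda$ be a vector of an apartment $\cA\subset\cB(G,E)$ and let $Z\in\wt{<0}\fg(E)$. There is $\exp(Z)\in G(E)$ with $\Ad(\exp Z)=\sum_{i<p}(\ad Z)^i/i!$, and it fixes a point $z\in\cA$ iff $v_z(Z)\ge0$.
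\end{enumerate}

\section{Nearest points}\label{sec:nearest}

For $\gamma\in\fg(F)$ and a real number $t\le\dep(\gamma)$, the set
\[
\cB(\gamma,t):=\{z\in\cB(G,F)\;|\;v_z(\gamma)\ge t\}
\]
is non-empty, and it is closed and convex by (\ref{eq:v}).

\begin{definition}\label{def:trans}
A coset $c'=\gamma+\fg(F)_{y>t}\in\fg(F)_{y=t}$ is {\bf transverse} to $x\in\cB(G,F)$ if, for some apartment containing $x$ and $y$ and for $\lambda=y-x$,
\begin{equation}\label{eq:trans}
v_y([\gamma,Z])=t+v_y(Z)\quad\text{for all }Z\in\wt{<0}\fg(F).
\end{equation}
\end{definition}

Condition (\ref{eq:trans}) says that $\ad(c'):\wt{<0}\fg(F)_{y=a}\to\fg(F)_{y=a+t}$ is injective for every $a$. In particular it does not depend on the choice of $\gamma\in c'$.

\begin{lemma}\label{lem:nearest}
Let $y$ be the point of $\cB(\gamma,t)$ nearest to $x$. Then (\ref{eq:trans}) holds in every apartment containing $x$ and $y$.
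\end{lemma}

\begin{proof}
Suppose it fails for $Z$. Then $Z\ne0$, and $v_x(Z)>v_y(Z)$ by (\ref{eq:v}). So there is $\delta>0$ with
\[
v_y([Z,\gamma])\ge t+v_y(Z)+\delta,\qquad v_x(Z)\ge v_y(Z)+\delta.
\]
Let $E/F$ be a finite tame Galois extension that splits $G$ and has ramification index greater than $p/\delta$. The point of $\{z\in\cB(G,E)\;|\;v_z(\gamma)\ge t\}$ nearest to $x$ is unique, hence Galois fixed, hence equal to $y$ by \ref{F:tame}. The two inequalities are unchanged when $Z$ is multiplied by an element of $E^\times$, so we may assume
\[
-\delta/p<v_y(Z)<0.
\]
Then $v_x(Z)>0$. By \ref{F:exp}, the element $g=\exp(Z)$ fixes $x$ and does not fix $y$. For $1\le i<p$ we have
\[
v_y\bigl((\ad Z)^i\gamma\bigr)\ge t+i\,v_y(Z)+\delta>t,
\]
so $v_{g^{-1}y}(\gamma)=v_y(\Ad(g)\gamma)\ge t$. As $g$ fixes $x$, the points $g^{-1}y$ and $y$ are at the same distance from $x$. This contradicts the uniqueness of the nearest point.
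\end{proof}

\begin{lemma}\label{lem:hensel}
Suppose $c'=\gamma+\fg(F)_{y>t}$ is transverse to $x$. Then every element of $c'$ is conjugate under $G(F)_{y>0}$ to an element of $\gamma+\fg(F)_{x>t}$.
\end{lemma}

\begin{proof}
Write $X\mapsto X_+$ for the projection onto $\wt{>0}\fg$ along $\wt{\le0}\fg$. For any $a$, the map $\ad(c'):\wt{<0}\fg(F)_{y=-t-a}\to\fg^{der}(F)_{y=-a}$ is injective. Its transpose under \ref{F:form} is therefore a surjection
\begin{equation}\label{eq:onto}
\fg^{der}(F)_{y=a}\twoheadrightarrow\wt{>0}\fg(F)_{y=t+a},\qquad W\mapsto[W,\gamma]_+.
\end{equation}

Each $G(F)_{y>0}$-orbit in $c'$ is compact, so it has an element $\gamma+X$ for which $v_y(X_+)\in(t,\infty]$ is largest. Suppose $v_y(X_+)=t+a$ is finite. By (\ref{eq:onto}) there is $W\in\fg(F)_{y\ge a}$ with $X_++[W,\gamma]_+\in\fg(F)_{y>t+a}$. Since $v_y(X)>t$, the element $g$ of \ref{F:MP} satisfies
\[
\Ad(g)(\gamma+X)\in\gamma+X+[W,\gamma]+\fg(F)_{y>t+a},
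\]
contrary to the choice of $X$. Hence $X_+=0$, and (\ref{eq:v}) gives $v_x(X)\ge v_y(X)>t$.
\end{proof}

\section{The graph $C_G$}\label{sec:graph}

We recall the vertex set from \cite[\S4]{Tsa23}. An {\bf augmented facet} $\sigma$ is a non-empty fiber of the map $(x,s)\mapsto(\fg(F)_{x\ge s},\fg(F)_{x>s})$ on $\cB(G,F)\times\R$. The two lattices and their quotient are written $\fg(F)_{\ge\sigma}$, $\fg(F)_{>\sigma}$ and $\fg(F)_\sigma$. Let
\[
C_G:=\{(\sigma,c)\;|\;\sigma\text{ an augmented facet},\;c\in\fg(F)_\sigma\}.
\]
We also write $[x,s,c]$ for $(\sigma,c)$ when $(x,s)\in\sigma$. For fixed $s$ these vertices form a subset $C_{G,s}$. For $\gamma\in\fg(F)$ put
\[
C_G(\gamma):=\{(\sigma,c)\;|\;c\cap\Ad(G(F))\gamma\ne\emptyset\},\qquad c_{G,s}(\gamma):=C_G(\gamma)\cap C_{G,s}.
\]

Let $\dep(\sigma)$ be the supremum of the coordinate $s$ on $\sigma$, and call $\sigma$ {\bf horizontal} if $s$ is constant on it. Put $e(\sigma)=\infty$ if $\sigma$ is horizontal and $e(\sigma)=\dim\sigma$ otherwise. We write $\sigma\prec\sigma'$ if $(\dep(\sigma),e(\sigma))$ is lexicographically smaller than $(\dep(\sigma'),e(\sigma'))$; see Remark \ref{rmk:order}.

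\begin{definition}\label{def:edge}
There is an {\bf edge} from $(\sigma,c)$ to $(\sigma',c')$ if $c$ is nilpotent, $\sigma\prec\sigma'$, $c\cap c'\neq\emptyset$, and there are $(x,s)\in\sigma$ and $(y,t)\in\sigma'$ with $s\le t$ such that $c'\in\fg(F)_{y=t}$ is transverse to $x$.
\end{definition}

The definition involves no choices and is invariant under $G(F)$. Parts (1) and (2) below are the assertions of \cite[Thm. 4.7]{Tsa23}, and part (3) is an addition.

\begin{theorem}\label{thm:graph}
These edges make $C_G$ a directed acyclic graph with the following properties, where $\gamma\in\fg(F)$ is any element of finite depth $r$.
\begin{enumerate}
\item If there is an edge from $(\sigma,c)$ to $(\sigma',c')$, then $c$ is nilpotent and $\sigma\prec\sigma'$.
\item No coset in $c_{G,r}(\gamma)$ is nilpotent, and $C_G(\gamma)$ is the set of vertices having a path to $c_{G,r}(\gamma)$.
\item The path can always be taken of length at most one.
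\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds by definition and implies that the graph is acyclic.

Consider an edge as in Definition \ref{def:edge} and pick $\gamma_0\in c\cap c'$. By Lemma \ref{lem:hensel}, every orbit that meets $c'$ also meets $\gamma_0+\fg(F)_{x>t}$, which lies in $c$ because $s\le t$. So a vertex with a path to $c_{G,r}(\gamma)$ belongs to $C_G(\gamma)$.

Conversely let $(\sigma,c)\in C_G(\gamma)$. After conjugating $\gamma$ we may assume $\gamma\in c$. For each $(x,s)\in\sigma$ we have $s\le r$, and by Lemma \ref{lem:nil} the inequality is strict iff $c$ is nilpotent. This leaves two cases:
\begin{enumerate}[label=(\alph*)]
\item $c$ is not nilpotent, and $\sigma$ is horizontal of depth $r$;
\item $c$ is nilpotent, and $s<r$ for all $(x,s)\in\sigma$.
\end{enumerate}
The vertices in case (a) are exactly those of $c_{G,r}(\gamma)$. In case (b), take $(x,s)\in\sigma$, let $y$ be the point of $\cB(\gamma,r)$ nearest to $x$, and put
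\[
(\sigma',c'):=[y,r,\gamma+\fg(F)_{y>r}]\in c_{G,r}(\gamma).
\]
Then $\sigma'$ is horizontal of depth $r$, while $\dep(\sigma)\le r$ with strict inequality if $\sigma$ is horizontal. Thus $\sigma\prec\sigma'$. Both cosets contain $\gamma$, and $c'$ is transverse to $x$ by Lemma \ref{lem:nearest}. Hence there is an edge from $(\sigma,c)$ to $(\sigma',c')$.
\end{proof}

\begin{remark}\label{rmk:order}
The order printed in \cite{Tsa23} takes $e(\sigma)=\dim\sigma$ for horizontal facets too. This is a slip, since with that order no graph satisfies both (1) and (2). Indeed, for $G=\mathbb{G}_m$ and $\gamma=1$ there must be a path from the facet $\R\times(-1,0)$ to the facet $\R\times\{0\}$, which has the same depth and smaller dimension. Our only change is to put the horizontal facets last among those of a given depth. Tsai's own edges then respect the order (Proposition \ref{prop:original}).
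\end{remark}

\section{Analysis of the edges}\label{sec:edges}

\subsection{Edges in one apartment}

As in \cite[Rmk. 4.9]{Tsa23}, computations are done modulo $G(F)$. Fix an apartment $\cA$ with torus $S$. For $x,y\in\cA$ and $s\le t$ put $\lambda=y-x$ and $\ell=t-s$. By (\ref{eq:v}) we have $\wt{\ell}\fg(F)_{x=s}=\wt{\ell}\fg(F)_{y=t}$.

\begin{proposition}\label{prop:formula}
There is a constant $\kappa$, depending only on the roots of $S$ and the inner product, with the following property. For real numbers $s\le t\le\dep(\gamma)$, the set $c_{G,s}(\gamma)$ consists of the $G(F)$-conjugates of those $[x,s,c]$ with $x\in\cA$ for which there is $[y,t,c']\in c_{G,t}(\gamma)$ with $y\in\cA$ such that
\begin{enumerate}[label=(\roman*)]
\item $c\in c_0+\wt{>\ell}\fg(F)_{x=s}$ and $c'\in c_0+\wt{<\ell}\fg(F)_{y=t}$ for some $c_0$ of weight $\ell$;
\item $\ad(c')$ is injective on $\wt{<0}\fg(F)_{y=a}$ for $0\le a<1$;
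\item $|\lambda|\le\kappa\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{eq:v}), we have $\fg(F)_{y\ge t}\subset\fg(F)_{x>s}$ in weights $<\ell$ and $\fg(F)_{x\ge s}\subset\fg(F)_{y>t}$ in weights $>\ell$. So (i) is equivalent to $c\cap c'\ne\emptyset$. Multiplying by powers of a uniformizer shows that (ii) is equivalent to (\ref{eq:trans}). By Lemma \ref{lem:hensel} the vertices described therefore lie in $c_{G,s}(\gamma)$.

Conversely, suppose $\gamma\in c$. Let $y$ be the point of $\cB(\gamma,t)$ nearest to $x$, and let $c'$ be the coset of $\gamma$. After conjugating we may assume $x,y\in\cA$. Then (i) holds, and so does (ii) by Lemma \ref{lem:nearest}. For (iii), let $\gamma_\alpha$ be the component of $\gamma$ in the root space of $\alpha$. Then $\lambda$ is the shortest vector satisfying $\alpha(\lambda)\ge t-v_x(\gamma_\alpha)$ for all roots $\alpha$, and each right-hand side is at most $\ell$. Identify roots with vectors. By Lagrange multipliers and Carath\'eodory's theorem, $\lambda=\sum m_i\alpha_i$, where $m_i\ge0$ and the $\alpha_i$ are linearly independent roots for which equality holds. There are finitely many linearly independent sets of roots, so $\sum m_i\le\kappa|\lambda|$ for a suitable constant $\kappa$. Thus $|\lambda|^2=\sum m_i\alpha_i(\lambda)\le\kappa\ell|\lambda|$.
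\end{proof}

The search in Proposition \ref{prop:formula} is finite. Translating by $S(F)$ puts $y$ in a fixed bounded set, and then (iii) bounds $x$. The Lie algebra $\bigoplus_a\fg(F)_{y=a}$ is the same for all $y\in\cA$, as only its grading moves with $y$. Hence (i) and (ii) depend on $(x,y)$ only through the two augmented facets and the signs of the $\alpha(\lambda)$, for which there are finitely many possibilities. For each of them, (i) is a linear condition and (ii) is a rank condition over $k$.

\subsection{Edges \`a la Waldspurger}

In this subsection we assume the hypotheses of \cite[App. A]{Tsa23}, under which the original graph is defined. In that graph each vertex $(\sigma,c)$ with $c$ nilpotent receives its out-neighbors by one of two rules.
\begin{enumerate}[label=(\Alph*)]
\item If $\sigma$ is not horizontal, choose a horizontal $\sigma'$ in its closure with $\dep(\sigma')=\dep(\sigma)$. The out-neighbors are all $(\sigma',c')$ with $c'\subset c$.
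\item Choose $(x,s)\in\sigma$ and a graded $\slt$-triple completing $c$. Lift its cocharacter to a vector $\lambda$ of an apartment through $x$, so that $c$ has weight $2$. The rule applies if for small $\epsilon>0$ the point $(y,t)=(x+\epsilon\lambda,s+2\epsilon)$ lies in a facet $\sigma'\neq\sigma$. The only out-neighbor is $(\sigma',c')$, where $c'$ corresponds to $c$ under $\wt{2}\fg(F)_{x=s}=\wt{2}\fg(F)_{y=t}$.
\end{enumerate}

\begin{proposition}\label{prop:original}
For any choices in (A) and (B), the resulting graph also satisfies parts (1) and (2) of Theorem \ref{thm:graph}.
\end{proposition}

\begin{proof}
In (A) we have $\sigma\prec\sigma'$ by definition. In (B) the facet $\sigma$ is a proper face of the non-horizontal facet $\sigma'$. So $\dim\sigma<\dim\sigma'$ and $\dep(\sigma)\le\dep(\sigma')$, the latter strictly if $\sigma$ is horizontal. This proves (1).

If a facet $\tau$ lies in the closure of $\tau'$, the continuity of $v_x$ in $x$ gives
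\[
\fg(F)_{>\tau}\subset\fg(F)_{>\tau'}\subset\fg(F)_{\ge\tau'}\subset\fg(F)_{\ge\tau}.
\]
Hence in (A) the coset $c$ is the union of the $c'$, and in (B) we have $c\subset c'$. In (B) the raising operator $\ad(c)$ is injective on negative weights, so $c'$ is transverse to $x$. By Lemma \ref{lem:hensel} every orbit meeting $c'$ then meets $c$. Under either rule, a nilpotent vertex thus lies in $C_G(\gamma)$ iff one of its out-neighbors does.

The facets in $\cA\times\R$ are cut out by a locally finite hyperplane arrangement that is invariant under a cocompact group of translations. Their depths therefore form a closed discrete subset of $\R$. Depths are at most $r$ on $C_G(\gamma)$, so by (1) every path inside $C_G(\gamma)$ is finite. A maximal such path ends at a non-nilpotent vertex, which lies in $c_{G,r}(\gamma)$ by Lemma \ref{lem:nil}. This proves (2).
\end{proof}

\begin{example}
Let $G=SL_2$, let $\varpi$ be a uniformizer and let $n\ge0$. Identify the standard apartment with $\R$ so that $v_z$ takes the values $z$ and $-z$ on the upper and lower elementary matrices $X$ and $Y$. The element $\gamma=X+\varpi^{2n+1}Y$ has depth $r=n+\frac12$, attained at $y=r$. Since $v_y([\gamma,Y])=0=r+v_y(Y)$, its coset in $\fg(F)_{y=r}$ is transverse to $x=0$. So one edge of Definition \ref{def:edge} leads from $[0,0,X+\fg(F)_{0>0}]$ to $c_{G,r}(\gamma)$. Rules (A) and (B) stop at every depth in $\frac12\Z$ on the way, and take $4n+2$ edges.
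\end{example}

\section{Wave-front sets}\label{sec:WF}

For completeness we recall the two other steps of the algorithm, again under the hypotheses of \cite[App. A]{Tsa23}. The short arguments are Tsai's \cite[\S2, \S3]{Tsa23}.

The first step uses two results of DeBacker. By \cite[\S5]{De02b}, each nilpotent vertex $(\sigma,c)$ determines a nilpotent orbit $\cO(\sigma,c)$ such that a nilpotent orbit $\cO$ meets $c$ iff $\cO\ge\cO(\sigma,c)$ in the closure order. Moreover, for any fixed $s$, every nilpotent orbit arises in this way from $C_{G,s}$. By \cite[Thm. 2.1.5]{De02a}, if $s<\dep(\gamma)$ then (\ref{eq:germ}) holds for the characteristic function of any coset in $C_{G,s}$. It follows that
\begin{equation}\label{eq:WF}
\WF(\gamma)=\max\{\cO(\sigma,c)\;|\;(\sigma,c)\in c_{G,s}(\gamma)\}\qquad\text{for }s<\dep(\gamma).
\end{equation}
Indeed, for $(\sigma,c)\in c_{G,s}(\gamma)$ the left side of (\ref{eq:germ}) is positive, so $c_\cO(\gamma)\ne0$ for some $\cO\ge\cO(\sigma,c)$. Conversely, if $(\sigma,c)\in C_{G,s}$ has $\cO(\sigma,c)\in\WF(\gamma)$, then the right side has exactly one non-zero term, so $c$ meets the orbit of $\gamma$.

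For the second step, write $\gamma=\gamma_r+\gamma_{>r}$ as in \cite[\S5]{AR00}. Here $\gamma_r$ is semisimple of depth $r$, its non-zero root values all have valuation $r$, and $\gamma_{>r}$ is an element of depth $>r$ in the Lie algebra $\fh$ of $H=Z_G(\gamma_r)$. By \cite[Lemma 2.3.3]{KM03} we have $\cB(\gamma,r)\subset\cB(\gamma_r,r)=\cB(H,F)$. So the cosets of depth $r$ containing $\gamma$ are obtained by adding $\gamma_r$ to those of $\fh$ containing $\gamma_{>r}$. Since $H$ fixes $\gamma_r$, this gives
\begin{equation}\label{eq:Levi}
c_{G,r}(\gamma)=G(F).\bigl\{[y,r,\gamma_r+c_H+\fg(F)_{y>r}]\;\big|\;[y,r,c_H]\in c_{H,r}(\gamma_{>r})\bigr\}.
\end{equation}

Thus (\ref{eq:Levi}) computes $c_{G,r}(\gamma)$ from $c_{H,r}(\gamma_{>r})$, one application of Proposition \ref{prop:formula} gives $c_{G,s}(\gamma)$ for any $s<r$, and (\ref{eq:WF}) gives $\WF(\gamma)$. The only recursion left in the algorithm is the passage from $(G,\gamma)$ to $(H,\gamma_{>r})$.

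\appendix
\section{Restrictions on $p$}\label{app:p}

Let $h$ be the largest Coxeter number of an absolutely simple factor of $G$, with $h=1$ for a torus. We have assumed that $G$ splits over a tame extension and that $p>2h-2$. Tameness is among the standing hypotheses of \cite[App. A]{Tsa23}. The range of primes given there is $p>6N-1$, where $N$ is the absolute rank, together with $p\ge271$ if there is an exceptional factor. Our inequality is weaker, since $h\le2N$ in classical types and $h\le30$ in exceptional types. It is used only for the invariant form and the exponential.

For \ref{F:MP} see \cite[\S1.5, \S1.6]{Adl98}. In \ref{F:tame}, the statement on fixed points is Rousseau's theorem, proved in \cite{Pra01}, and the statement on filtrations is in \cite[\S1.4]{Adl98}. We derive the other two facts from their usual forms over $\Z_{(p)}$.

\begin{proof}[Proof of \ref{F:form}]
Let $B$ be the Killing form of $\fg^{der}$. We must show that $\val B(X,Y)\ge v_y(X)+v_y(Y)$, and that for each $X\ne0$ equality holds for some $Y\neq0$. Over a tame Galois splitting field $E$, take a Chevalley basis attached to an apartment through $y$. The form pairs opposite weight spaces, and its discriminant is divisible only by primes at most $h$ \cite[I.4.8]{SS70}, so it is a unit. This gives both claims over $E$.

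Now let $X$ be defined over $F$, and take $Y$ over $E$ giving equality. By tameness $E$ has a unit of trace $1$, and we scale $Y$ so that $B(X,Y)$ is this unit. Then $Y'=\Tr_{E/F}Y$ satisfies $B(X,Y')=1$ and $v_y(Y')\ge v_y(Y)=-v_y(X)$. So $Y'$ gives equality too.
\end{proof}

\begin{proof}[Proof of \ref{F:exp}]
Let $T$ be the torus of $\cA$. Choose a Chevalley system, with root vectors $e_\alpha$ and root subgroups $u_\alpha$, and take the corresponding origin in $\cA$. Let $U$ be the unipotent radical of a Borel subgroup containing $T$ such that $\wt{<0}\fg\subset\Lie U$. As $p\ge h$, the exponential over $\Q$ extends to a $T$-equivariant isomorphism $\Lie U\to U$ of schemes over $\Z_{(p)}$; see \cite[\S2.2]{Ser96} or \cite[\S5]{Sei00}. The identity $\Ad(\exp Z)=\sum(\ad Z)^i/i!$ over $\Q$ has no terms beyond $i=2h-2<p$. It therefore holds over $\Z_{(p)}$, and hence over $E$.

Write $Z=\sum a_\alpha e_\alpha$ and $\exp(Z)=\prod u_\alpha(b_\alpha)$. Each $b_\alpha$ is a polynomial over $\Z_{(p)}$ in the $a_\beta$, homogeneous of weight $\alpha$, and the same holds with $a$ and $b$ exchanged. So for $z\in\cA$, the inequalities $\val(a_\alpha)+\alpha(z)\ge0$ hold for all $\alpha$ iff the inequalities $\val(b_\alpha)+\alpha(z)\ge0$ do. The former say that $v_z(Z)\ge0$, and the latter that $\exp(Z)$ fixes $z$ \cite[\S3.1]{Tit79}.
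\end{proof}

\end{document}
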